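\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\PP}{\mathcal{P}}
\renewcommand{\arraystretch}{1.25}

\begin{document}

\title[Vector Bundles of Higher Corank]{Complex Vector Bundles of Higher Corank over Complex Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count rank $r$ topological complex vector bundles over $\CP^{r+c}$ with vanishing Chern classes at every prime $p$ with $p^2>c+1$, for all $r$ and $c$, and at all primes when $c=4\leq r$. For $c=2,3$ and $r\geq c$ we count the bundles with arbitrary prescribed Chern classes.
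\end{abstract}

\maketitle

\section{Introduction}

A vector bundle over a complex projective space can have the Chern classes of the trivial bundle without being trivial. How many such impostors are there? Complete answers have been found one corank at a time, and each has taken the form of a table. We show that at all sufficiently large primes there is a single formula.

Let $\Vect_r^0(\CP^l)$ be the set of isomorphism classes of rank $r$ bundles over $\CP^l$ with vanishing Chern classes. We call $c=l-r$ the \emph{corank}, and $1\leq c\leq r$ the \emph{metastable range}. The count factors over the primes (see Section \ref{beyond}):
\begin{equation}\label{product}
\#\Vect_r^0(\CP^l)=\prod_p N_p(r,l),\qquad N_p(r,l):=\#\big[\CP^l,(U/U(r))_{(p)}\big].
\end{equation}
In the metastable range $N_p(r,l)$ is just the $p$-part of the left-hand side. We write $v_p$ for the $p$-adic valuation.

\begin{theorem}[Large primes]\label{large}
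Let $l>r\geq1$, and let $p$ be a prime with $l\leq\max(r,p)+p^2-2$. For each multiple $k$ of $p$ with $r\leq k\leq l-p+1$, put
$$a=1+\Big\lfloor\frac{k-r}{p-1}\Big\rfloor,\qquad b=\Big\lfloor\frac{l-k}{p-1}\Big\rfloor,\qquad
n_k=\min\Big\{v_p\Big(\prod_{s=0}^{a-1}(k-ps)\Big),\ v_p\Big(\prod_{s=1}^{b}(k+ps)\Big)\Big\}-\delta,$$
where $\delta=1$ if $a+b=p+1$ and $\delta=0$ otherwise. Then $N_p(r,l)$ is the product of the numbers $p^{n_k}$ over those $k$ which are less than $pr$.
\end{theorem}

The hypothesis holds whenever $p^2>c+1$, and metastability is not required. For $c=1,2$ every prime qualifies, so the two enumeration theorems of Hu \cite{Hu} are the first two cases of the formula. In corank four only the prime $2$ is missing, and we supply it.

\begin{theorem}[The fourth unstable case]\label{four}
For $r\geq4$, the cardinality of $\Vect_r^0(\CP^{r+4})$ is $N_2N_3N_5$. Here $N_5=\gcd(5,r)$; the factor $N_3$ is $9$ if $r\equiv0,4\pmod 9$ and is $3$ otherwise; and $N_2$ is as follows.
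\begin{center}
\begin{tabular}{c|cccc}
\hline
$r \bmod 4$ & $0$ & $1$ & $2$ & $3$\\
\hline
$N_2$ & $2\gcd(64,r)$ & $\gcd(16,r-1)$ & $\gcd(16,r+6)$ & $2\gcd(64,r+5)$\\
\hline
\end{tabular}
\end{center}
\end{theorem}

For instance, $\CP^8$ carries exactly $72$ bundles of rank $4$ with vanishing Chern classes. In coranks two and three we remove the vanishing hypothesis. Chern classes are regarded as integers in the usual way.

\begin{theorem}[Arbitrary Chern classes]\label{chern}
Let $c\in\{2,3\}$ and $r\geq c$. A stable bundle over $\CP^{r+c}$ has a rank $r$ representative if and only if its Chern classes $c_i$ vanish for $i>r$. In that case it has exactly $N_2N_3$ such representatives, where $N_2$ and $N_3$ are as follows.

The factor $N_3$ is $3$ if $r\equiv c_1\equiv c_2\equiv0\pmod3$, or if $c=3$, $r\equiv2$ and $c_2\equiv c_1^2\pmod 3$. Otherwise it is $1$. The factor $N_2$ is given by
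\begin{center}
\begin{tabular}{c|c|c}
\hline
 & $c=2$ & $c=3$\\
\hline
$r$ odd, $c_1$ even & $\gcd(4,\frac{r+3}2,c_2)$ & $\gcd(4,c_2)$\\
$r$ odd, $c_1$ odd & $\gcd(4,\frac{r+3}2,c_2+2)$ & $\gcd(4,c_2+\frac{r-1}2)$\\
$r$ even, $c_1$ odd & $1$ & $\gcd(4,\frac r2+2)$\\
$r$ even, $c_1$ even & $\gcd(4,c_1-\frac r2,c_2)$ & $(*)$\\
\hline
\end{tabular}
\end{center}
The entry $(*)$ is $1$ unless $4\mid r$ and $c_2$ is even, in which case it is
\begin{center}
\begin{tabular}{c|cccc}
\hline
$(c_1,c_2)\bmod 4$ & $(0,0)$ & $(0,2)$ & $(2,0)$ & $(2,2)$\\
\hline
$r\equiv0 \pmod 8$ & $8$ & $4$ & $4$ & $4$\\
$r\equiv4 \pmod 8$ & $8$ & $8$ & $16$ & $4$\\
\hline
\end{tabular}
\end{center}
\end{theorem}

Hu and Opie \cite[Section 1]{HO} ask whether, in the metastable range, the number of rank $r$ representatives of a stable bundle always divides $\#\Vect^0_r(\CP^l)$. It does not: over $\CP^7$ there are $16$ bundles of rank $4$ with the Chern classes of $\mathcal O(2)\oplus\mathcal O^{\oplus3}$, and only $8$ with vanishing Chern classes.

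The proofs have two steps. First, the bundles to be counted are identified with a homotopy group $\pi_{2c-1}$ of a spectrum with even cells. This group is the quotient of $\pi_{2c-1}$ of the $(2c-2)$-skeleton by the attaching maps of the $2c$-cells. In our ranges the order of the skeletal group is easy to find, and the $e$-invariant measures the subgroup of attaching maps as the index of one explicit lattice in another. Second, we compute that index. For Theorem \ref{large}, the Artin--Hasse coordinate turns the lattice into an ideal with three generators in a quotient of a polynomial ring.

We do not determine the contribution of the remaining small primes, of which the first metastable instance is $p=2$, $c=5$. In corank four with nonzero Chern classes, Theorem \ref{index} expresses the number of representatives through a lattice index when one exists, but we do not settle existence.

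\subsection{Review of Previous Work}

Rank two bundles were classified by Atiyah and Rees \cite{AR} over $\CP^3$ and $\CP^4$, and by Switzer \cite{Switzer} over $\CP^5$ and $\CP^6$. Rees \cite{Rees} and Smith \cite{Smith} showed that $\Vect_2^0(\CP^l)$ is nontrivial for $l\geq5$. For $r=2$, Theorem \ref{large} gives $N_p(2,l)=p$ whenever $2p-1\leq l<p^2$.

Using Weiss calculus, Hu \cite{Hu} identified $\Vect_r^0(\CP^l)$ in the metastable range with the group of stable maps $\{\CP^l,\Sigma\CP^\infty_r\}$, where $\CP^\infty_r=\CP^\infty/\CP^{r-1}$, and computed it for $c=1,2$. The closest work to Theorems \ref{large} and \ref{four} is that of Chatham, Hu and Opie \cite{CHO}. In the metastable range they treat $c=3$, the $3$-primary part for $c=4$, and the $p$-primary part for $c\leq2p-3$. They also obtain lower bounds at larger coranks from higher real $K$-theories; see also \cite{CHO2}. Theorem \ref{large} extends the range of exact answers from $c\leq 2p-3$ to $c\leq p^2-2$, and to all ranks. For example, a bound in \cite{CHO} shows that $5^3$ divides $\#\Vect^0_{25}(\CP^{41})$, and Theorem \ref{large} shows that the exact power is $5^5$. For bundles over spheres, an odd-primary formula in a similar range is due to Matsunaga \cite{Matsunaga}.

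For arbitrary Chern classes, Opie settled corank one \cite{Opie1} and rank three over $\CP^5$ \cite{Opie2}. Hu and Opie \cite{HO} settled corank two in odd rank, so that case of Theorem \ref{chern} is theirs. They also proved existence in corank two when $r$ and $c_1$ are both even, and left open the case where $r\geq4$ is even and $c_1$ is odd.

Our numbers agree with the corank two tables in \cite{HO}. (The 2022 preprint version of \cite{Hu} lists half of these values when $l\equiv7\bmod 8$.) They agree with the corank three table in the arXiv version of \cite{CHO} except when $r\equiv7\pmod8$, where that table has $2$-part $8$ and we find $4$. As a check, Spanier--Whitehead duality and James periodicity force the residues $r$ and $-r-4$ to give the same answer, and for $r\equiv5\pmod 8$ both calculations give $4$.

The use of $K$-theory to find spherical classes in stunted projective spaces goes back to Atiyah and Todd \cite{AT}; see also Crabb and Knapp \cite{CK}. The $e$-invariant was applied to rank two bundles by Switzer \cite{Switzer2}. The reduction in Section \ref{thom} is standard fiberwise homotopy theory \cite{CJ,James}, and for the trivial bundle it recovers Hu's identification.

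\subsection{Plan of the Paper}

Section 2 expresses the number of bundles with given Chern classes through a lattice index. Section 3 evaluates this index in coranks two and three and proves Theorem \ref{chern}. Section 4 proves Theorems \ref{large} and \ref{four}, and deduces a lower bound for the growth of the count. The homotopy groups of skeleta that we need are computed in the Appendix.

\section{Thom Spectra and the Index Formula}

Throughout, $X=\CP^l$ and $l=r+c$. Let $L$ and $H$ be the Hopf line bundles over $X$ and $\CP^\infty$, with first Chern classes $x$ and $y$. Let $V$ be a rank $r$ bundle over $X$, and factor its total Chern class as $\prod_{i=1}^r(1+\lambda_ix)$ with $\lambda_i\in\C$. Write $\Vect_r^V(X)$ for the set of isomorphism classes of rank $r$ bundles with the Chern classes of $V$. Put
$$\rho=\Big(\frac{x}{e^x-1}\Big)^{l+1}\prod_{i=1}^r\frac{e^{y+\lambda_ix}-1}{y+\lambda_ix}\ \in\ \Q[[x,y]].$$
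Let $\Lambda$ be the lattice spanned by the homogeneous parts of degree $c$ of the series $(e^x-1)^i(e^y-1)^j\rho$, for $i,j\geq0$. It contains the lattice $\Lambda_0$ of integral forms of degree $c$ with finite index. Finally, put
$$s_1=(c_1-l-1)x+ry,\qquad s_2=(c_1^2-2c_2-l-1)x^2+2c_1xy+ry^2,$$
and let $w_2$ and $w_4$ be the mod $2$ reductions of $s_1$ and $(s_1^2-s_2)/2$.

\begin{theorem}\label{index}
Let $1\leq c\leq r$. Then
$$v_p\big(\#\Vect_r^V(X)\big)=\mu_p-v_p\big([\Lambda:\Lambda_0]\big)$$
in each of the following cases.
\begin{enumerate}
\item The prime $p$ is odd and $c<p(p-1)$. Here $\mu_p=\sum(c+1-j)(1+v_p(j))$, summed over the multiples $j$ of $p-1$ with $1\leq j\leq c$.
\item We have $p=2$ and $c\leq4$, with $w_2\neq0$ if $c=2$. Here $\mu_2$ is given below, where $\epsilon=1$ if $w_4\neq0$ and $\epsilon=0$ otherwise.
\end{enumerate}
\begin{center}
\begin{tabular}{c|cccc}
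\hline
$c$ & $1$ & $2$ & $3$ & $4$\\
\hline
$w_2\neq0$ & $1$ & $3$ & $7$ & $13-\epsilon$\\
$w_2=0$ & $1$ & & $5$ & $15-\epsilon$\\
\hline
\end{tabular}
\end{center}
\end{theorem}

\subsection{Reduction to a Thom Spectrum}\label{thom}

Let $W$ be the Thom spectrum of the rank zero virtual bundle
$$\zeta=V\otimes H-(l+1)L+\C^{c+1}$$
over $X\times\CP^\infty$. It has only even cells, and in degrees at most $2c$ its cohomology is free of rank one over $\Z[x,y]$ on the Thom class $\mathbf u$. The $K$-theory Thom class has Chern character $\rho\,\mathbf u$. The forms $s_1,s_2$ are the first two power sums of the Chern roots of $\zeta$, so $\Sq^2\mathbf u=w_2\mathbf u$ and $\Sq^4\mathbf u=w_4\mathbf u$.

\begin{proposition}\label{reduction}
If $1\leq c\leq r$, then $\Vect_r^V(X)$ is in bijection with $\pi_{2c-1}W$.
\end{proposition}

\begin{proof}
Chern classes determine stable bundles over $X$, because $K^0(X)$ is torsion free. Since $K^{-1}(X)=0$, the set $\Vect_r^V(X)$ is the set of components of the space of lifts of the stable class of $V$ along $BU(r)\to BU$. For large $N$, these correspond to homotopy classes of sections of the bundle whose fiber at $z\in X$ is the Stiefel manifold of isometric embeddings $\C^N\to V_z\oplus\C^N$.

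The embeddings which agree with the standard one on some hyperplane form a subspace $T_z$, which is the Thom space of $\mathbb R\oplus(V_z\otimes H)$ over $\CP^{N-1}$. The other cells of the Stiefel manifold have dimension at least $4r+4$ \cite{James}. As $T_z$ is $2r$-connected, the map $T_z\to QT_z=\Omega^\infty\Sigma^\infty T_z$ is $(4r+1)$-connected. Both maps are natural in $V_z$, and $\dim X\leq4r$, so we may count sections of the bundle with fibers $QT_z$ instead. By fiberwise Atiyah duality \cite{Atiyah,CJ}, these are classified by $\pi_0$ of the Thom spectrum of $\mathbb R+V\otimes H-TX$ over $X\times\CP^{N-1}$. Since $TX+\C=(l+1)L$, this group is $\pi_{2c-1}W$.
\end{proof}

\subsection{The \texorpdfstring{$e$}{e}-Invariant}

We now work locally at a prime $p$. For a finite spectrum $Z'$ with even cells of dimension less than $2c$, the complex $e$-invariant \cite{Adams} is the natural homomorphism
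$$e\colon\pi_{2c-1}Z'\cong\pi_{2c}(Z';\Q/\Z)\longrightarrow K_{2c}(Z';\Q/\Z)\cong\mathrm{Hom}(K^0Z',\Q/\Z_{(p)}).$$

\begin{lemma}\label{count}
Let $Z$ be a connective $p$-local spectrum of finite type with even cells, and let $Z'$ be its $(2c-2)$-skeleton. If $e$ is injective on $\pi_{2c-1}Z'$, then
$$\#\pi_{2c-1}Z=\frac{\#\pi_{2c-1}Z'}{[\ch_cK^0Z:H^{2c}Z]},$$
where $\ch_c$ is the component of the Chern character in $H^{2c}(Z;\Q)$.
\end{lemma}

\begin{proof}
The attaching maps of the $2c$-cells give an exact sequence
$$H_{2c}Z\xrightarrow{\ \partial\ }\pi_{2c-1}Z'\longrightarrow\pi_{2c-1}Z\longrightarrow0.$$
Restriction $K^0Z\to K^0Z'$ is onto. By the description of $e$ in terms of the Chern character of a mapping cone, $e(\partial h)$ sends the restriction of $\kappa\in K^0Z$ to $\pm\langle\ch_c\kappa,h\rangle$. Hence $\ker\partial=\ker(e\partial)$ is the lattice dual to $\ch_cK^0Z$, and the image of $\partial$ has order $[\ch_cK^0Z:H^{2c}Z]$.
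\end{proof}

The next lemma is proved in the Appendix.

\begin{lemma}\label{skeleton}
Let $W'$ be the $(2c-2)$-skeleton of $W$. In each case of Theorem \ref{index}, the group $(\pi_{2c-1}W')_{(p)}$ has order $p^{\mu_p}$, and $e$ is injective on it.
\end{lemma}

\subsection{Proof of Theorem \ref{index}}

The Thom isomorphisms identify $\ch_cK^0W$ with $\Lambda$ and $H^{2c}W$ with $\Lambda_0$. The theorem therefore follows from Proposition \ref{reduction} and Lemmas \ref{count} and \ref{skeleton}. \qed

\section{First Cases: Coranks Two and Three}

In this section we prove Theorem \ref{chern}. We first count representatives, assuming that one of them, $V$, exists. Primes $p\geq5$ have $\mu_p=0$ and do not contribute. We record a homogeneous form by its list of coefficients, in descending powers of $x$.

Modulo terms of degree four, $\rho=e^{s_1/2}(1+s_2/24)$. Write $s_2=Ax^2+2Bxy+Cy^2$, so that $w_2=Ax+Cy$ mod $2$. The index $[\Lambda:\Lambda_0]$ is unchanged by multiplying $\rho$ by $e^{\pm x}$ or $e^{\pm y}$, and by a change of variables in $GL_2(\Z)$. At the prime $3$, or if $w_2=0$, we may thus drop the factor $e^{s_1/2}$. At the prime $2$ with $w_2\neq0$, we change variables so that $A$ is even and $C$ is odd, and replace that factor by $e^{y/2}$. Using respectively the identity, the substitution $y\mapsto y-x$, and the interchange of $x$ and $y$, the new coefficients are
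\begin{equation}\label{normal}
(A,B,C)=\begin{cases}
(c_1^2-2c_2-l-1,\ c_1,\ r) & r\text{ odd, } c_1+l\text{ odd},\\
(c_1^2-2c_1-2c_2-c-1,\ c_1-r,\ r) & r\text{ odd, } c_1+l\text{ even},\\
(r,\ c_1,\ c_1^2-2c_2-l-1) & r\text{ even, } c_1+l\text{ even}.
\end{cases}
\end{equation}
When substituting these we use the congruence $m^2/2\equiv m\pmod4$ for even $m$.

\subsection{Corank Two}

At the prime $3$ we have $\mu_3=1$, and $\Lambda/\Lambda_0$ is generated by $s_2/3$. So $N_3=3$ exactly when $s_2\equiv0\pmod 3$, that is, when $3$ divides $r$, $c_1$ and $c_2$.

At the prime $2$, suppose first that $w_2\neq0$. The degree two parts of $\rho$, $(e^x-1)\rho$ and $(e^y-1)\rho$ are
$$g=\tfrac1{12}\big(\tfrac A2,B,\tfrac{C+3}2\big),\qquad \tfrac12(1,1,0),\qquad(0,0,1).$$
A multiple $tg$ lies in the span of $\Lambda_0$ and $\frac12(1,1,0)$ if and only if $t\frac{C+3}2$, $t(B-\frac A2)$ and $2tB$ are all divisible by $4$. Since $\mu_2=3$, we get
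$$N_2=\gcd\big(4,\tfrac{C+3}2,B-\tfrac A2,2B\big).$$
Substituting \eqref{normal} gives the first, second and fourth rows of the table.

If $w_2=0$, then $r$ is even and $c_1$ is odd, and we compute $\pi_3W$ directly. The $2$-skeleton of $W$ is $S^0\vee S^2\vee S^2$. We have $\Sq^2(x\mathbf u)=x^2\mathbf u$ and $\Sq^2(y\mathbf u)=y^2\mathbf u$, so $\pi_3W$ is generated by $\nu$ on the bottom cell, and the cell dual to $xy\mathbf u$ is attached to $S^0$ alone. The coefficient of $xy$ in $w_4$ is $c_1$, so this cell kills an odd multiple of $\nu$. Hence $N_2=1$.

\subsection{Corank Three}

At the prime $3$ we have $\mu_3=2$, and $\Lambda/\Lambda_0$ is generated by $(4x^3+xs_2)/24$ and $(4y^3+ys_2)/24$. Thus $N_3=3^{2-j}$, where $j$ is the rank over $\F_3$ of
$$\begin{pmatrix}A+1&2B&C&0\\0&A&2B&C+1\end{pmatrix},\qquad (A,B,C)\equiv(c_1^2+c_2-r-1,\ c_1,\ r).$$
If $r\equiv1$, then $j=2$. If $r\equiv0$, then $j=1$ when the first row vanishes, that is, when $c_1\equiv c_2\equiv0$. If $r\equiv2$, then $j=1$ when the second row is $B$ times the first, which amounts to $A\equiv-B^2$, or $c_2\equiv c_1^2$. In all other cases $j=2$.

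At the prime $2$, suppose first that $w_2\neq0$. Multiply $\rho$ by $(e^x-1)^i(1-e^{-y})^j$ for $i+j\leq2$ and take parts of degree three. This shows that $\Lambda$ is spanned by $\Lambda_1=\Lambda_0+\langle x^2y/2,\,y^3/2\rangle$ together with
$$g_0=\tfrac1{48}(0,A,2B,C+1),\qquad g_1=\tfrac1{24}(A+4,2B+6,C+3,0).$$
So $(s,t)\mapsto sg_0+tg_1$ maps $\Z/8\oplus\Z/4$ onto $\Lambda/\Lambda_1$. As $[\Lambda_1:\Lambda_0]=4$ and $\mu_2=7$, the number $N_2$ is the order of the kernel. The kernel is defined by
$$t(A+4)\equiv sA+4t(B+3)\equiv sB+t(C+3)\equiv s(C+1)\equiv0\pmod 8.$$
For $c=3$, the coefficient $B$ is odd in all three lines of \eqref{normal}. The third congruence therefore determines $s$ as an odd multiple of $t(C+3)$. The fourth is then automatic, and the second follows from the first. Hence $N_2=\gcd(4,\frac A2+2)$, which gives the first three rows of the table.

Now let $w_2=0$, so that $r$ and $c_1$ are even. Then $\Lambda$ is spanned by $\Lambda_0$ and
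$$\tfrac12(0,1,1,0),\qquad \tfrac1{12}\big(\tfrac A2+2,B,\tfrac C2,0\big),\qquad\tfrac1{12}\big(0,\tfrac A2,B,\tfrac C2+2\big).$$
Since $\mu_2=5$, the same reasoning shows that $N_2$ is the number of $(s,t)\in(\Z/4)^2$ with
$$s\big(\tfrac A2+2\big)=t\big(\tfrac C2+2\big)=0,\qquad sB+t\tfrac A2=s\tfrac C2+tB\in\{0,2\}.$$
Here $B=c_1$ is even, $\frac C2=\frac r2$, and $\frac A2+2\equiv c_1-c_2-\frac r2\pmod4$. If $\frac A2$ or $\frac C2$ is odd, the only solution is $(0,0)$. Otherwise $4\mid r$, the class $c_2$ is even, and the equations become
$$s\big(c_1+c_2+\tfrac r2\big)=t\big(\tfrac r2+2\big)=0,\qquad s\big(c_1+\tfrac r2\big)=tc_2.$$
Counting their solutions gives the entry $(*)$.

\subsection{Existence of Representatives}

The condition in Theorem \ref{chern} is clearly necessary. Conversely, let $h\in K^0(X)$ have virtual rank $r$ and satisfy $c_i=0$ for $i>r$. Put
$$P(u)=u^r+c_1u^{r-1}+\dots+c_r=\prod_i(u+\lambda_i),$$
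so that $\ch(h)=\sum_i e^{\lambda_ix}$. Each twist $h\otimes L^k$ satisfies the same hypothesis, with $\lambda_i$ replaced by $\lambda_i+k$. It is represented by a rank $r$ bundle if and only if $h$ is.

Let $c=2$. Since $c_l=0$, the class $h+1$ is represented by a bundle $\xi$ of rank $r+1$, and we want a nowhere zero section of $\xi$. Let $M\subset M'$ be the Thom spectra of $\xi-TX$ over $X$ and of $\xi\otimes H-TX$ over $X\times\CP^1$, shifted so that their bottom cell has dimension $0$. The zero loci of generic sections of $\xi$ and $\xi\otimes H$ define classes $\gamma\in\pi_2M$ and $\gamma'\in\pi_4M'$, dual to the stable cohomotopy Euler classes. The collapse $M'\to M'/M\simeq\Sigma^2M$ takes $\gamma'$ to $\gamma$. The Hurewicz images of $\gamma$ and $\gamma'$ are dual to the ordinary Euler classes, so they are $0$ and $c_r[\CP^2\times\mathrm{pt}]$. Because $\dim X<2(2r+1)$, the section exists if $\gamma=0$ \cite[Part II, Section 4]{CJ}.

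Write $C_\eta$ for the cone of $\eta\colon S^1\to S^0$. If $c_1\equiv r\pmod2$, the $2$-skeleton of $M$ is $C_\eta$, so $\pi_2M$ is torsion free and $\gamma=0$. After a twist this covers every odd $r$. Suppose then that $r$ is even and $c_1$ is odd, and assume for contradiction that $h$ has no rank $r$ representative.

The $2$-skeleta of $M$ and $M'$ are now $S^0\vee S^2$ and $C_\eta\vee S^2$. Let $\theta\in\pi_3(S^0\vee S^2)=\Z/24\oplus\Z/2$ be the attaching map of the $4$-cell of $M$. The existence of $\gamma'$ shows that $c_r\theta$ vanishes in $\pi_3(C_\eta\vee S^2)=\Z/12\oplus\Z/2$. If $c_r\theta$ were zero, some element of $\pi_4M$ would have the same Hurewicz image as $\gamma'$, and the difference would come from $\pi_4(C_\eta\vee S^2)$. As $\pi_4C_\eta=0$, the class $\gamma'$ would come from $M$, giving $\gamma=0$. Therefore $c_r\theta=(12,0)$.

The operation $\Sq^2$ shows that the second component of $\theta$ is nonzero, so $c_r$ is even. Put $A=c_1^2-2c_2-l-1$. Some $K$-theory Thom class of $M$ has Chern character $1+Ax^2/24+\cdots$. Since $e(\nu)=\pm\frac1{12}$, the first component of $\theta$ is $\pm A/2$ modulo $12$. It follows that $v_2(c_rA)=3$. Applying this to every twist of $h$ gives
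$$v_2\big(P(k)\,q(k)\big)=2\quad\text{for all }k\in\Z,\qquad\text{where } q(k)=\tfrac r2k^2+c_1k+\tfrac A2.$$
The derivative of $q$ is always odd. If $q$ took an even value, Hensel's lemma would give a value divisible by $8$, which is impossible. Hence $P(k)\equiv4\pmod8$ for all $k$.

Write $h=\sum_km_kL^k$ with $m_k\in\Z$. Comparing Chern characters gives $\sum_km_kf(k)=\sum_if(\lambda_i)$ for every polynomial $f$ of degree at most $l$. For $f(u)=uP(-u)$ this reads
$$0=\sum_km_k\,k\,P(-k)\equiv4c_1\pmod8,$$
a contradiction. This proves existence for $c=2$.

Let $c=3$. By the previous case, $h$ lifts to $BU(r)$ over $\CP^{l-1}$. The obstruction to extending the lift lies in $\pi_{2r+5}(U/U(r))\cong\pi^s_{2r+4}\CP_r^\infty$. Rationally it is detected by $c_l$, so it is a torsion class. Torsion in this group could only come from $\eta^2$ on the $(2r+2)$-cell. In the Atiyah--Hirzebruch spectral sequence that class supports a $d_2$ if $r$ is odd, and is hit by a $d_2$ if $r$ is even. So the obstruction vanishes, and Theorem \ref{chern} is proved. \qed

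\section{Proof of Main Theorems}

From now on $V$ is trivial. Locally at $p$, the space $\Sigma\CP^\infty$ splits as a wedge indexed by the residue classes $\alpha$ modulo $p-1$, the summand for $\alpha$ having its cells in dimensions $2i+1$ with $i\in\alpha$ \cite{MNT}. Collapsing skeleta gives a splitting $\Sigma\CP_r^\infty\simeq\bigvee_\alpha Y_\alpha$, where $Y_\alpha$ has one cell of dimension $2i+1$ for each $i\in\alpha$ with $i\geq r$.

\subsection{Beyond the Metastable Range}\label{beyond}

Put $F=U/U(r)$. As in Proposition \ref{reduction}, we have $\Vect_r^0(X)\cong[X,F]$ for every $r\geq1$. Since $X$ is finite and $F$ is simply connected of finite type, $[X,F]$ is the pullback of the sets $[X,F_{(p)}]$ over $[X,F_\Q]$ \cite[Chapter II, Section 5]{HMR}. The last set is a point, because the rational homotopy of $F$ lies in odd degrees. This gives \eqref{product}.

\begin{proposition}\label{unstable}
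Let $p$ be odd, let $\bar r=\max(r,p)$, and let $J$ be the set of residue classes modulo $p-1$ of the integers $1,\dots,r-1$. If $l\leq p(\bar r+1)-2$, then $[X,F_{(p)}]$ is in bijection with $\prod_{\alpha\in J}\{X,Y_\alpha\}$.
\end{proposition}

\begin{proof}
We localize at $p$ and take cohomology mod $p$. The algebra $H^*F$ is exterior on classes of degree $2i+1$, $i\geq r$, and restriction identifies its indecomposables with $\tilde H^*\Sigma\CP_r^\infty$. Moreover $\Sigma\CP^\infty_r$ is a stable retract of $F$ \cite{James,Miller}. So any map from $\Sigma\CP_r^\infty$ to a retract of an infinite loop space extends over $F$.

There is a splitting $SU\simeq\prod_{j=1}^{p-1}U_j$, in which $U_j$ is $2j$-connected and $H^*U_j$ is exterior on the generators of degree $2i+1$ with $i\equiv j\pmod{p-1}$ \cite{MNT2}. The composite $\Sigma\CP^\infty\to SU\to U_j$ is onto in cohomology in these degrees. For $j\geq r$ it factors through $\Sigma\CP_r^\infty$, by connectivity. The classes of the integers $j$ with $r\leq j\leq p-1$ are exactly those not in $J$. Extending these maps, and the projections to the $Y_\alpha$, over $F$ gives
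$$\phi\colon F\longrightarrow\prod_{\alpha\in J}QY_\alpha\times\prod_{r\leq j\leq p-1}U_j.$$
By construction $\phi^*$ is onto on indecomposables, and hence onto.

For $\alpha\in J$ the cells of $Y_\alpha$ have odd dimension at least $2\bar r+1$. The homology of $QY_\alpha$ is the free graded commutative algebra on $\tilde H_*Y_\alpha$ and the allowable Dyer--Lashof operations on it \cite[Chapter I]{CLM}. The first such operation on a class of degree $2i+1$ is $\beta Q^{i+1}$, which lands in degree $2p(i+1)-2$. So below degree $2p(\bar r+1)-2$ the source and target of $\phi$ have the same Poincar\'e series, and $\phi^*$ is bijective. Thus $\phi$ is $(2p(\bar r+1)-3)$-connected, and it induces a bijection on $[X,-]$. Finally, $[X,U_j]$ is a point because $K^{-1}(X)=0$.
\end{proof}

\subsection{Stable Maps to One Summand}

Fix a class $\alpha$, and let $d$ be the number of its elements in the interval $[r,l]$. Let $D$ denote Spanier--Whitehead duality. Then $W=\Sigma^{2c}DX_+\wedge\CP_r^\infty$ has the $p$-local summand $W_\alpha=\Sigma^{2c-1}DX_+\wedge Y_\alpha$, and $\pi_{2c-1}W_\alpha=\{X,Y_\alpha\}$. None of this requires $c\leq r$. Put
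$$\Delta=\prod_{i<i'}p^{1+v_p(i'-i)},\qquad i,i'\in\alpha\cap[r,l].$$
The following companion to Lemma \ref{skeleton} is also proved in the Appendix.

\begin{lemma}\label{skeleton2}
Let $W'_\alpha$ be the $(2c-2)$-skeleton of $W_\alpha$, and suppose $d\leq p+1$. Then $e$ is injective on $\pi_{2c-1}W_\alpha'$. This group has order $\Delta$ if $d\leq p$, and $\Delta/p$ if $d=p+1$.
\end{lemma}

\begin{proposition}\label{summand}
Suppose $d\leq p+1$. Then $\alpha$ contains at most one multiple $k$ of $p$ with $r\leq k\leq l-p+1$. If there is none, $\{X,Y_\alpha\}$ is zero. If there is one, $\{X,Y_\alpha\}$ has order $p^{n_k}$.
\end{proposition}

\begin{proof}
We may assume $d\geq1$. The set $\alpha\cap[r,l-p+1]$ consists of $d-1\leq p$ consecutive terms of a progression with difference $p-1$, which gives the first claim. Choose a multiple $k\in\alpha$ of $p$, lying in $[r,l-p+1]$ if possible. Put $i_s=k+s(p-1)$ and $S=\{s: r\leq i_s\leq l\}$. Note that $p\mid i_s$ if and only if $p\mid s$. By Lemma \ref{count}, we must find the part $\Lambda_\alpha$ of $\Lambda_{(p)}$ supported on the monomials $x^{l-i_s}y^{i_s-r}$, $s\in S$. We regard it as a lattice in $\Q^S$.

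\emph{Step 1: generators.} Define $t=t(z)$ by $z=\sum_{j\geq0}t^{p^j}/p^j$. The Artin--Hasse exponential is $p$-integral, so $\Z_{(p)}[[e^z-1]]=\Z_{(p)}[[t]]$, and both $t/(e^z-1)$ and $t'=dt/dz$ are units of this ring. Hence $\Lambda_{(p)}$ is spanned by the degree $c$ parts of
$$y^{-r}t(y)^m\cdot x^{l+1}t(x)^{-n-1}t'(x),\qquad r\leq m\leq n\leq l.$$
By change of variable in a residue, the coefficient of $x^{l-i}y^{i-r}$ here is $[z^i]t^m\cdot[t^n]z^i$, where brackets extract coefficients. It vanishes unless $m\leq i\leq n$ and $m\equiv i\equiv n\pmod{p-1}$. So $\Lambda_\alpha$ is spanned by the vectors
$$P_{u,w}(s)=[z^{i_s}]t^{i_u}\cdot[t^{i_w}]z^{i_s},\qquad u\leq w\text{ in }S.$$
Since $i_w-i_u\leq p(p-1)<p^2-1$, we may compute these with $z=t+t^p/p$. The $P_{u,u}$ are the standard basis vectors. For $u<w$ and $u\leq s\leq w$, Lagrange inversion gives
\begin{equation}\label{lagrange}
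P_{u,w}(s)=\frac{i_u}{i_s}\binom{-i_s}{s-u}\binom{i_s}{w-s}p^{u-w}
=\frac{(-1)^{s-u}\,i_u\prod_{u<j<w}(k+ps-j)}{(s-u)!\,(w-s)!\,p^{w-u}}.
\end{equation}

\emph{Step 2: the lattice is an ideal.} Let $f=\prod_{j\in S}(T-pj)$ and $R=\Z_{(p)}[T]/(f)$. This is a local ring with maximal ideal $(p,T)$. Embed it in $\Q^S$ by $G\mapsto\big(G(ps)/f'(ps)\big)_{s\in S}$. By \eqref{lagrange}, the vector $P_{u,w}$ is, up to sign, the image of
$$G_{u,w}=i_u\prod_{u<j<w}(T+k-j)\prod_{j\in S\smallsetminus[u,w]}(T-pj),$$
where the factor $i_u$ is omitted if $u=w$. Thus $\Z_{(p)}^S\subset\Lambda_\alpha\subset R$. Evaluation at the points $ps$ has the Vandermonde determinant $\prod_{s<s'}p(s'-s)$, and $\prod_sf'(ps)$ is its square up to sign. Hence $[R:\Z_{(p)}^S]=\Delta$. Lemmas \ref{count} and \ref{skeleton2} now give
\begin{equation}\label{quotient}
\#\{X,Y_\alpha\}=p^{-\delta}\,\#(R/\Lambda_\alpha),
\end{equation}
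where $\delta=1$ if $d=p+1$ and $\delta=0$ otherwise.

Multiplying the coordinate $P_{u,w}(s)$ by $pi_s$, for each $s$, replaces $t^{i_u}$ in its definition by
$$pz\frac{d}{dz}t^{i_u}=i_ut^{i_u}\frac{p+t^{p-1}}{1+t^{p-1}}.$$
This is an integral combination of the $t^{i_j}$ with $j\geq u$. As $pi_s=pk+(p-1)ps$, the lattice $\Lambda_\alpha$ is closed under multiplication by $pk+(p-1)T$. It is therefore an ideal of $R$.

\emph{Step 3: the ideal.} If $p\nmid j$, then $i_j$ and $T+k-j$ are units of $R$. So if $\alpha\cap[r,l-p+1]$ contains no multiple of $p$, then $G_{\min S,\max S}$ is a unit, and the group is zero by \eqref{quotient}.

Otherwise $S=\{1-a,\dots,b\}$, with $a,b\geq1$ as in Theorem \ref{large}, and $0$ is the only multiple of $p$ in $S\smallsetminus\{b\}$. Put $f_-=\prod_{j=1-a}^0(T-pj)$ and $f_+=\prod_{j=1}^b(T-pj)$. We claim that
$$\Lambda_\alpha=(f_-,\ f_+,\ T+k).$$
Up to units, $G_{1,b}=f_-$ and $G_{1-a,0}=f_+$. Also up to units, $G_{1-a,b}$ is $T+k$ if $a>1$, and is $k$ if $a=1$, in which case $f_-=T$. This proves one inclusion. For the other, $G_{u,w}$ is a multiple of $f_+$ if $w\leq0$, of $f_-$ if $u>0$, and of $T+k$ if $u<0<w$. If $u=0<w$, it is a multiple of $kf_-/T=(T+k)f_-/T-f_-$. The claim follows.

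Consequently $R/\Lambda_\alpha\cong\Z_{(p)}/(f_-(-k),f_+(-k))$. Up to sign, $f_-(-k)$ and $f_+(-k)$ are the two products in the definition of $n_k$. Since $d=a+b$, equation \eqref{quotient} finishes the proof.
\end{proof}

\subsection{Large Primes}

We prove Theorem \ref{large}. If $r=1$, then $F\simeq SU$ and both sides equal $1$. If $p=2$ and $r\geq2$, then $c\leq2\leq r$, and the result follows from Propositions \ref{reduction} and \ref{summand}.

Let $p$ be odd. Since $\bar r\geq p$, we have $l\leq\bar r+p^2-2\leq p(\bar r+1)-2$, so Proposition \ref{unstable} applies. For $\alpha\in J$, every element of $\alpha\cap[r,l]$ is at least $\bar r$. Thus $(d-1)(p-1)\leq p^2-2$, so $d\leq p+1$ and Proposition \ref{summand} applies.

It remains to check that a multiple $k=pj$ of $p$ in $[r,l-p+1]$ has its class in $J$ exactly when $k<pr$. We always have $k\leq l-p+1<p\bar r$. If $r\geq p$, both conditions therefore hold. If $r<p$, then $1\leq j\leq p-1$ and $k\equiv j\pmod{p-1}$, so both conditions say that $j<r$. \qed

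\begin{corollary}
As $c\to\infty$, uniformly in $r\geq c$, we have $\log\#\Vect_r^0(\CP^{r+c})\geq\big(\tfrac14-o(1)\big)c^{3/2}$.
\end{corollary}

\begin{proof}
If $\sqrt c+1<p\leq c$, then $\delta=0$ and $n_k\geq\min(a,b)\geq\min(k-r,l-k)/p-1$. Summing over $k$ gives $v_p(N_p(r,l))\geq c^2/(4p^2)-O(c/p)$. Multiply by $\log p$ and sum over these primes. By the prime number theorem, $\sum p^{-2}\log p\sim c^{-1/2}$ and $\sum p^{-1}\log p=O(\log c)$.
\end{proof}

\subsection{The Fourth Unstable Case}

We prove Theorem \ref{four}.

\subsubsection{Calculations at odd primes}
We apply Theorem \ref{large}. For $p\geq7$ there is no $k$. For $p=5$ there is one exactly when $5\mid r$, and then $n_k=1$. For $p=3$ there is exactly one, namely $r$, $r+1$ or $r+2$, with $(a,b)=(1,2)$, $(1,1)$ or $(2,1)$ respectively. The corresponding factor is $\gcd(9,r)$, $3$ or $\gcd(9,r+5)$.

\subsubsection{Calculations at the prime 2}
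Let $m=2k$ be whichever of $r$ and $-r-5$ is even, and put $\varsigma(z)=\sinh(z/2)/(z/2)$. After interchanging $x$ and $y$ if necessary, and multiplying by powers of $e^x$ and $e^y$, we have $\rho=e^{x/2}\varsigma(x)^{-m-5}\varsigma(y)^m$. Here $w_2=x$. The coefficients of $x^2$ and $y^2$ in $w_4$ are $\binom{m+6}2$ and $\binom m2$, one of which is odd. So $\mu_2=12$.

The lattice $\Lambda$ is spanned by $\Lambda_0$ and the degree four parts of the products $\chi_i(x)\phi_j(y)$ with $i+j\leq3$. Here $\phi_j=y^j\varsigma(y)^{m+j}$, multiplied by $e^{y/2}$ if $j$ is odd, and $\chi_i=x^i\varsigma(x)^{i-m-5}$, multiplied by $e^{x/2}$ if $i$ is even. Through degree four,
\begin{align*}
\phi_0&=1+\tfrac m{24}y^2+\tfrac{m(5m-2)}{5760}y^4, & \chi_0&=1+\tfrac12x-\tfrac{m+2}{24}x^2-\tfrac{m+4}{48}x^3+\tfrac{m(5m+22)}{5760}x^4,\\
\phi_1&=y+\tfrac12y^2+\tfrac{m+4}{24}y^3+\tfrac{m+2}{48}y^4, & \chi_1&=x-\tfrac{m+4}{24}x^3,\\
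\phi_2&=y^2+\tfrac{m+2}{24}y^4, & \chi_2&=x^2+\tfrac12x^3-\tfrac m{24}x^4,\\
\phi_3&=y^3+\tfrac12y^4, & \chi_3&=x^3.
\end{align*}
In degree four, $\chi_1\phi_0$, $\chi_3\phi_0$ and $\chi_1\phi_2$ vanish, and $\chi_1\phi_1=2\chi_0\phi_1-\chi_0\phi_2$. In each of the six remaining products the coefficients of degree four sum to an integer. We may therefore omit the coefficient of $x^2y^2$, and regard $(\Lambda/\Lambda_0)_{(2)}$ as a subgroup of $(\Q/\Z_{(2)})^4$. Up to $2$-local units, the products $\chi_0\phi_0$, $\chi_2\phi_0$, $\chi_0\phi_1$, $\chi_0\phi_2$, $\chi_2\phi_1$, $\chi_0\phi_3$ give the generators
\begin{align*}
g_0&=\tfrac k{32}(5k+11,0,0,5k-1), & g_1&=\tfrac k4(1,0,0,0), & g_2&=\tfrac18(0,-k-2,k+2,k+1),\\
g_3&=\tfrac{k+1}4(0,0,0,1), & g_4&=\tfrac12(0,1,0,0), & g_5&=\tfrac12(0,0,1,1).
\end{align*}
Let $G=\langle g_2,g_3,g_4,g_5\rangle$, and let $G'$ and $G''$ be the image and kernel of its projection to the two middle coordinates. The kernel $G''$ is generated by $(0,0,0,\frac12)$, $(0,0,0,\frac18)$ or $(0,0,0,\frac14)$, according as $k$ is odd, $k\equiv2$ or $k\equiv0\pmod 4$. The order of $(\Lambda/\Lambda_0)_{(2)}$ is the product of the entries in the appropriate row below.
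\begin{center}
\begin{tabular}{c|cccc}
\hline
 & $\#G'$ & $\#G''$ & order of $g_1$ & order of $g_0$ modulo $\langle g_1\rangle\oplus G''$\\
\hline
$k$ odd & $16$ & $2$ & $4$ & $16/\gcd(8,k+3)$\\
$k\equiv2\pmod 4$ & $4$ & $8$ & $2$ & $8$\\
$k\equiv0\pmod 4$ & $8$ & $4$ & $1$ & $32/\gcd(32,k)$\\
\hline
\end{tabular}
\end{center}
Dividing $2^{12}$ by this product gives $N_2=\gcd(16,m+6)$ if $m\equiv2\pmod4$, and $N_2=2\gcd(64,m)$ if $4\mid m$. Setting $m=r$ or $m=-r-5$ proves Theorem \ref{four}. \qed

\appendix

\section{Stable Homotopy Groups of the Skeleta}

We prove Lemmas \ref{skeleton} and \ref{skeleton2} with the Atiyah--Hirzebruch spectral sequence $H_*Z'\otimes\pi_*^s\Rightarrow\pi_*Z'$ of the skeleton $Z'$ in question. For a subcomplex $Z''\subset Z'$, the map $K_{2c}(Z'';\Q/\Z)\to K_{2c}(Z';\Q/\Z)$ is injective, since all cells are even. So an element of $\pi_{2c-1}Z''$ with nonzero $e$-invariant in some quotient of $Z''$ has nonzero $e$-invariant in $Z'$. This has two consequences.
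\begin{itemize}
\item[(a)] If $Z'$ is filtered by subcomplexes and $e$ is injective on $\pi_{2c-1}$ of each filtration quotient, then $e$ is injective on $\pi_{2c-1}Z'$. The bottom stage may be exempted if its $\pi_{2c-1}$ maps to zero in $\pi_{2c-1}Z'$.
\item[(b)] If $e$ is injective on $\pi^s_{2j-1}$, then no differential hits $H_{2c-2j}Z'\otimes\pi^s_{2j-1}$.
\end{itemize}
At an odd prime $p$, the nonzero stems in degrees $1$ through $2p^2-5$ are the following \cite{Adams}, \cite[Section 4.4]{Ravenel}. For $(p-1)\mid j$, the group $\pi^s_{2j-1}$ is cyclic of order $p^{1+v_p(j)}$, and $e$ is injective on it. In addition there are $\Z/p\{\beta_1\}$ in degree $2p(p-1)-2$, and $\Z/p\{\alpha_1\beta_1\}$ in degree $2p^2-5$.

\subsection{Proof of Lemma \ref{skeleton}}

The group $H_{2i}W$ has rank $i+1$ for $i\leq c$. Let $p$ be odd and $c<p(p-1)$. The terms of total degree $2c-1$ then have total order $p^{\mu_p}$. They support no differentials, since the positive even stems vanish through degree $2c-2$. The result follows from (a) and (b).

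Now let $p=2$. The stems $\pi^s_1,\dots,\pi^s_7$ are
$$\Z/2\{\eta\},\quad\Z/2\{\eta^2\},\quad\Z/8\{\nu\},\quad0,\quad0,\quad\Z/2\{\nu^2\},\quad\Z/16\{\sigma\},$$
with $\eta^3=4\nu$. The complex $e$-invariant is injective on $\pi_1^s$, on $\pi_3^s/\eta^3$ and on $\pi_7^s$. Its analogue in $KO$-theory is injective on all of $\pi_3^s$ \cite{Adams}.

\emph{The action of $\Sq^2$.} After a change of variables, $w_2$ is $0$ or $y$. The $\Sq^2$-homology of $\F_2[x]$ is spanned by $1$, and that of $y\F_2[y]$ is zero. By the K\"unneth theorem, $\Sq^2$ is exact on $H^*(W;\F_2)$ in degrees below $2c$, except at the bottom class when $w_2=0$. Let $b_i$ be the rank of $\Sq^2\colon H^{2i}\to H^{2i+2}$. In the range we need, $(b_0,b_1,b_2)$ is $(1,1,2)$ if $w_2\neq0$, and $(0,2,1)$ if $w_2=0$.

\emph{Injectivity.} Choose the cells so that the dual operation $\Sq^2_*$ sends some of the $(2i+2)$-cells to distinct $2i$-cells, and sends the others to zero. Filter $W'$ by the unions of the $2i$-skeleton with the $(2i+2)$-cells of $W'$ of the first kind. By exactness, the quotients are wedges of copies of $\Sigma^{2i}C_\eta$ with $i\leq c-2$, of $S^{2c-2}$, and, when $w_2=0$, of $S^0$. By (a), it suffices to check that $e$ is injective on
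$$\pi_1^s,\qquad\pi_5^s=0,\qquad\pi_7^s\cong\pi_7C_\eta,\qquad\pi_3C_\eta\cong\pi_3^s/\eta^3,\qquad\pi_5C_\eta.$$
(The group $\pi_3^s$ would occur only in the excluded case $c=2$, $w_2=0$.) Only the last needs an argument. Projection to the top cell identifies $\pi_5C_\eta$ with $\pi_3^s$, so the $KO$-theory $e$-invariant is injective on it. By Wood's theorem $KO\wedge C_\eta\simeq K$, on which $\eta$ acts trivially. The complexification $KO\wedge C_\eta\to K\wedge C_\eta$ is therefore split injective, so the complex $e$-invariant is injective as well.

\emph{The order.} The terms of total degree $2c-1$ are $H_{2c-2}\otimes\pi_1^s$, $H_{2c-4}\otimes\pi_3^s$ and, for $c=4$, $H_0\otimes\pi_7^s$. Their total order is $2$, $2^5$, $2^9$, $2^{17}$ for $c=1,2,3,4$. For $c\geq2$, the differentials
$$d_2\colon H_{2c-2}\otimes\eta\to H_{2c-4}\otimes\eta^2,\qquad d_2\colon H_{2c-2}\otimes\eta^2\to H_{2c-4}\otimes\eta^3$$
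are given by $\Sq^2_*$, and each divides the order by $2^{b_{c-2}}$. By (b), the only other differentials that can affect this degree occur for $c=4$ and have target $H_0\otimes\nu^2$.

The $2$-skeleton of $W$ is $S^0\vee S^2\vee S^2$ or $C_\eta\vee S^2$. The attaching map of a class $h\in H_4$ is the sum of $j\nu$ on the bottom cell, where $j\equiv\langle w_4\mathbf u,h\rangle\pmod 2$, and multiples of $\eta$ on the summands $S^2$. Since $\eta\nu=0$, we get $d_4(h\otimes\nu)=j\nu^2$. This divides the order by $2^\epsilon$. Finally, if $h\in H_6$ and $\Sq^2_*h=0$, then $h=\Sq^2_*h'$ mod $2$ for some $h'\in H_8W$. The attaching map of $h'$ represents $h\otimes\eta$, so $d_6(h\otimes\eta)=0$. The remaining order is $2^{\mu_2}$ in every case. \qed

\subsection{Proof of Lemma \ref{skeleton2}}

If $p=2$, then $d=c+1$ is $2$ or $3$, so $\Delta$ is $2$ or $16$. When $c=2$ we have $w_2=(r+1)x+ry\neq0$. The preceding proof, which did not use $c\leq r$, gives injectivity and the orders $2$ and $8$, as required.

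Let $p$ be odd. We may assume $d\geq1$. The cells of $W'_\alpha$ correspond to pairs $r\leq i<i'\leq l$ with $i\in\alpha$, and have dimension $2c-2(i'-i)$. The operation $\PP^1$ acts on the dual classes as it does on the monomials $x^{-i'-1}y^i$. Let $i_0$ be the least element of $\alpha\cap[r,l]$. Since $d\leq p+1$, we have $l-i_0\leq p^2-2$. So in total degrees $2c-1$ and $2c-2$ only the stems listed above occur.

The class $\alpha_1\beta_1$ occurs only if $l-i_0=p^2-2$, and then only on the bottom cell. In that case $i_0$ and $l+1$ are not both divisible by $p$, so $\PP^1(x^{-l-1}y^{i_0})\neq0$. Hence $\alpha_1$, and with it $\alpha_1\beta_1$, vanishes on the bottom cell of $W'_\alpha$. By (a), the $e$-invariant is injective on $\pi_{2c-1}W_\alpha'$. The other terms of total degree $2c-1$ have total order $\Delta$, and by (b) none of them is hit.

The only possible target for a differential on these terms is $\beta_1$ on a cell with $i'-i=p(p-1)$. There is no such cell if $d\leq p$, and there is exactly one if $d=p+1$. It remains to show that in the latter case this copy of $\Z/p$ is hit. We use the relation $(\PP^1)^p=0$, as in Toda's construction of $\beta_1$.

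Let $\omega=x^{-i'-1}y^i$ be the class dual to that cell, and let $m\in[0,p-1]$ be the common residue of $i$ and $i'$ modulo $p$. By the Leibniz rule, the coefficient of $x^{(p-1-m)(p-1)}y^{m(p-1)}\omega$ in $(\PP^1)^{p-1}\omega$ is
$$\binom{p-1}{m}\,m!\,(p-1-m)!\not\equiv0\pmod p.$$
Choose $h\in H_{2c-2(p-1)}W_\alpha'$ on which $(\PP^1)^{p-1}\omega$ is nonzero. If $h\otimes\alpha_1$ were a permanent cycle, it would be represented by a map from $S^{2c-1}$ to the $(2c-2(p-1))$-skeleton, and $(\PP^1)^p\omega$ would be nonzero in the mapping cone. This is impossible. So $h\otimes\alpha_1$ supports a differential, and the order is $\Delta/p$. \qed

\begin{thebibliography}{99}

\bibitem{Adams} J. F. Adams, \emph{On the groups $J(X)$. IV}, Topology 5 (1966), 21--71.

\bibitem{Atiyah} M. F. Atiyah, \emph{Thom complexes}, Proc. London Math. Soc. 11 (1961), 291--310.

\bibitem{AR} M. F. Atiyah and E. Rees, \emph{Vector bundles on projective 3-space}, Invent. Math. 35 (1976), 131--153.

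\bibitem{AT} M. F. Atiyah and J. A. Todd, \emph{On complex Stiefel manifolds}, Proc. Cambridge Philos. Soc. 56 (1960), 342--353.

\bibitem{CHO} H. Chatham, Y. Hu and M. Opie, \emph{Enumerating stably trivial vector bundles with higher real $K$-theory}, arXiv:2403.04733.

\bibitem{CHO2} H. Chatham, Y. Hu and M. Opie, \emph{High-corank torsion in homotopy of unitary groups via topological modular forms and higher real $K$-theories}, arXiv:2608.19411.

\bibitem{CLM} F. R. Cohen, T. J. Lada and J. P. May, \emph{The homology of iterated loop spaces}, Lecture Notes in Math. 533, Springer, 1976.

\bibitem{CJ} M. C. Crabb and I. M. James, \emph{Fibrewise homotopy theory}, Springer, 1998.

\bibitem{CK} M. C. Crabb and K. Knapp, \emph{The Hurewicz map on stunted complex projective spaces}, Amer. J. Math. 110 (1988), 783--809.

\bibitem{HMR} P. Hilton, G. Mislin and J. Roitberg, \emph{Localization of nilpotent groups and spaces}, North-Holland, 1975.

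\bibitem{Hu} Y. Hu, \emph{Metastable complex vector bundles over complex projective spaces}, Trans. Amer. Math. Soc. 376 (2023); arXiv:2202.11800.

\bibitem{HO} Y. Hu and M. Opie, \emph{Enumerating corank 2 complex vector bundles on odd complex projective spaces}, arXiv:2608.23488.

\bibitem{James} I. M. James, \emph{The topology of Stiefel manifolds}, Cambridge University Press, 1976.

\bibitem{Matsunaga} H. Matsunaga, \emph{Unstable homotopy groups of unitary groups (odd primary components)}, Osaka J. Math. 1 (1964), 15--24.

\bibitem{Miller} H. Miller, \emph{Stable splittings of Stiefel manifolds}, Topology 24 (1985), 411--419.

\bibitem{MNT} M. Mimura, G. Nishida and H. Toda, \emph{Localization of CW-complexes and its applications}, J. Math. Soc. Japan 23 (1971), 593--624.

\bibitem{MNT2} M. Mimura, G. Nishida and H. Toda, \emph{Mod $p$ decomposition of compact Lie groups}, Publ. Res. Inst. Math. Sci. 13 (1977), 627--680.

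\bibitem{Opie1} M. Opie, \emph{Enumerating complex rank $n$ vector bundles on $\CP^{n+1}$}, arXiv:2410.23520.

\bibitem{Opie2} M. Opie, \emph{A classification of complex rank 3 vector bundles on complex projective 5-space}, arXiv:2301.04313.

\bibitem{Ravenel} D. C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, 2nd ed., AMS Chelsea, 2004.

\bibitem{Rees} E. Rees, \emph{Some rank two bundles on $P_n\C$ whose Chern classes vanish}, in Lecture Notes in Math. 683, Springer, 1978.

\bibitem{Smith} L. Smith, \emph{Complex 2-plane bundles over $\CP(n)$}, Manuscripta Math. 24 (1978), 221--228.

\bibitem{Switzer} R. M. Switzer, \emph{Complex 2-plane bundles over complex projective space}, Math. Z. 168 (1979), 275--287.

\bibitem{Switzer2} R. M. Switzer, \emph{Rank 2 bundles over $P^n$ and the $e$-invariant}, Indiana Univ. Math. J. 28 (1979), 961--974.

\end{thebibliography}

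\end{document}
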